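\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Existence and nonlinear stability of synchronized states\\ in disordered oscillatory media}
\author{Claude}
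\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an oscillatory medium with quenched disorder, the natural frequency varies from point to point. A synchronized state is a solution that is nevertheless periodic in time. We prove that such states exist and are nonlinearly stable in general reaction-diffusion systems, in every space dimension, provided the nonlinear dispersion does not vanish and the disorder is small in the supremum norm. Neither the admissible disorder nor the admissible perturbations depend on the size of the domain, which may be infinite. The phase response to the disorder is typically unbounded. We capture it with a Cole-Hopf Ansatz, which also identifies the common frequency. For random impurities, we show that this frequency tends to that of the pure medium at the rate $(\log L)^{-2/d}$ in the system size $L$. Stability follows from a representation of the Green's function in terms of a Markov operator, although the system has no comparison principle.
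\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns synchronization in the reaction-diffusion system
\begin{equation}\label{rd}
u_t=D\Delta u+f(u)+\e g(x,u),\qquad u\in\R^M .
\end{equation}
Here $x$ lies in $\R^d$ or in the torus $\T_L=(\R/L\mathbb{Z})^d$, with $d\ge1$. The matrix $D+D^T$ is positive definite, $f$ is smooth, and $\e\ge0$. The kinetics $u'=f(u)$ have a limit cycle $u_*(t)$, whose minimal period we scale to $2\pi$. The function $g$ describes the disorder. We assume only that it is measurable in $x$ and that
\begin{equation}\label{g}
\sup_x\|g(x,\cdot)\|_{C^3}\le1 .
\end{equation}
For instance, $g$ may be chosen independently at random on each unit cube. Functions on $\T_L$ will be regarded as periodic functions on $\R^d$.

Without diffusion, each point of the medium would oscillate at its own frequency. We ask whether diffusion can lock all points to one frequency in a stable way. If $L$ is fixed and $\e$ is small depending on $L$, the implicit function theorem gives a positive answer. The spectral gap used in that argument is of order $L^{-2}$, however. The problem of interest is to fix $\e$ and let $L\to\infty$.

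In the best known model the answer is negative. For lattices of sinusoidally coupled phase oscillators with independent random frequencies, Strogatz and Mirollo \cite{SM} proved that the probability of locking tends to zero as the lattice grows, in every dimension. Their argument uses the oddness of the coupling. Sakaguchi, Shinomoto, and Kuramoto \cite{SSK} found numerically that a non-odd coupling, which is the generic case, promotes entrainment. They explained this by a formal Cole-Hopf transformation of the phase equation \cite{Kur} into a random Schr\"odinger equation. That picture was developed further in \cite{BT} and, for driven condensates, in \cite{ME}. It predicts that arbitrarily large media with weak bounded disorder do synchronize.

The rigorous results known to us are of two kinds. The first concerns one-dimensional chains of phase oscillators, where the locking condition is a scalar recursion \cite{KE,Ost}. The second concerns a single localized inhomogeneity, which may act as a pacemaker; see \cite{KS} for reaction-diffusion systems and \cite{JS} for nonlocal phase equations. As for stability, homogeneous oscillations were treated in \cite{GS}, and a theory for bounded perturbations of wave trains and planar fronts has been developed in \cite{dR,AdR,dRvW}. These works rely on Fourier or Bloch transforms, which are unavailable for a disordered background. Our goal is to prove the prediction above for the full system \eqref{rd}.

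\subsection{Main result: synchronization and nonlinear stability}

We write $\av{\cdot}$ for the average over one period. Let $Z$ be the $2\pi$-periodic solution of $Z'=-f'(u_*)^TZ$ with $Z\cdot u_*'=1$, and set
\[
\kappa:=\av{Z\cdot Du_*'},\qquad q:=\av{Z\cdot Du_*''},\qquad V(x):=\av{Z\cdot g(x,u_*)} .
\]
These are the phase diffusivity, the nonlinear dispersion, and the local detuning. Let $\Phi(\sigma)$ be the monodromy matrix of $v'=(f'(u_*)-\sigma D)v$.

\begin{Hypothesis}\label{hyp}
The oscillation $u_*$ has the following properties.
\begin{itemize}
\item The matrix $\Phi(0)$ has $1$ as an algebraically simple eigenvalue. Its other eigenvalues, and all eigenvalues of $\Phi(\sigma)$ for $\sigma>0$, lie in the open unit disk. Moreover, $\kappa>0$.
\item $q\neq0$.
\end{itemize}
\end{Hypothesis}

The first condition is the usual spectral stability of a homogeneous oscillation \cite{GS}. If $D=I$, it holds for every linearly stable limit cycle. For the complex Ginzburg-Landau equation
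\begin{equation}\label{cgl}
A_t=(1+i\alpha)\Delta A+iA+(1+i\beta)(1-|A|^2)A,\qquad u_*(t)=e^{it},
\end{equation}
one has $\kappa=1+\alpha\beta$ and $q=\beta-\alpha$, and the hypothesis holds exactly when $1+\alpha\beta>0$ and $\alpha\ne\beta$. No spectral assumption is made on the disordered system.

Let $\delta_0>0$ be a small constant, depending only on $d$, $D$, and $f$, that will be fixed in the proof. A solution $\bar u$ of \eqref{rd} with time period $2\pi/\omega$ is called a \emph{synchronized state} if $|\omega-1|\le\delta_0$ and if for each $x$ there is a $\vartheta\in\R$ with
\begin{equation}\label{def-sync}
|\bar u(y,t)-u_*(\omega t+\vartheta)|\le\delta_0\qquad\text{for } |y-x|\le2,\ t\in\R .
\end{equation}
Such a state has a well-defined phase $\theta:\R^d\to\R$; see Lemma~\ref{lem-phase}. To describe the frequency, we introduce
\begin{equation}\label{def-Lambda}
\Lambda:=\frac{\kappa^2}{q}\,\sup\operatorname{spec}\Big(\Delta+\frac{\e q}{\kappa^2}V\Big),
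\end{equation}
where the operator acts on $L^2$ of the domain under consideration.

\begin{Theorem}\label{theo-main}
Assume Hypothesis~\ref{hyp}. There are positive constants $\e_0,\alpha_0,C_0$, depending only on $d$, $D$, and $f$, such that the following holds on $\R^d$ and on every torus $\T_L$, for all $\e\le\e_0$ and all $g$ satisfying \eqref{g}.

1. There is a synchronized state $\bar u$ with
\begin{equation}\label{main-est}
|\bar u(x,t)-u_*(\omega t+\theta(x))|\le C_0\e,\qquad |\nabla\theta|\le C_0\e^{1/2},\qquad |\omega-1-\Lambda|\le C_0\e^{3/2}.
\end{equation}
On $\T_L$ its phase $\theta$ is periodic, and up to time shifts it is the only synchronized state with this property.

2. Let $\bar u$ be any synchronized state. If $\|u(\cdot,0)-\bar u(\cdot,0)\|_{L^\infty}\le\alpha_0$, then the solution $u$ of \eqref{rd} is global and
\begin{equation}\label{main-stab}
\sup_{t\ge0}\|u(\cdot,t)-\bar u(\cdot,t)\|_{L^\infty}\le C_0\|u(\cdot,0)-\bar u(\cdot,0)\|_{L^\infty}.
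\end{equation}
On $\T_L$, moreover, $u$ converges to a time shift of $\bar u$ at an exponential rate that may depend on $L$ and $\bar u$.

3. Suppose that $g(x,u)=a(x)f_1(u)$, where $0\le a\le1$ is constant on each cube $j+[0,1)^d$, $j\in\mathbb{Z}^d$, and $q\av{Z\cdot f_1(u_*)}<0$. Then, with $\e_0$ and $C_0$ depending also on $f_1$, the frequency of the state in part 1 on $\T_L$, $L\in\mathbb{N}$, satisfies
\begin{equation}\label{main-mult}
|\omega-1-\Lambda|\le C_0\e^{1/2}|\Lambda| .
\end{equation}
\end{Theorem}

Thus every realization of weak bounded disorder admits a stable synchronized state, however large the medium. The error in \eqref{main-mult} is relative, so that part 3 remains useful when $\Lambda\to0$ at fixed $\e$. This is what happens for random impurities.

\begin{Corollary}\label{cor-main}
In part 3, let the values of $a$ on the cubes be independent, equal to $0$ with probability $p\in(0,1)$ and to $1$ otherwise. Fix a sufficiently small $\e>0$. For even $L$, let $\omega_L$ be the frequency of the sample $[-L/2,L/2)^d$ with periodic boundary conditions. Then, almost surely, for all large $L$,
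\[
C^{-1}(\log L)^{-2/d}\le q\,(1-\omega_L)\le C(\log L)^{-2/d},
\]
with $C$ independent of $\e$. Almost surely, the infinite medium has a nonlinearly stable synchronized state whose frequency is exactly $1$ and whose phase is unbounded.
\end{Corollary}

\begin{proof}
The number $E_L=-q\Lambda/\kappa^2$ is the lowest eigenvalue of $-\Delta+\e\beta_1a$ on $\T_L$, where $\beta_1=-q\av{Z\cdot f_1(u_*)}/\kappa^2>0$. We estimate it by the classical Lifshitz argument; see \cite{Szn}.

Let $\ell$ be the largest integer with $p^{\ell^d}\ge L^{-d/2}$. The probability that no cube of side $\ell$ in the sample is free of impurities is at most $\exp(-\lfloor L/\ell\rfloor^dL^{-d/2})$. This is summable in $L$, so eventually $E_L\le d\pi^2\ell^{-2}$.

Next, divide the sample into boxes with integer sides between $\ell'$ and $2\ell'$, where $\ell'=\lceil C(\log L)^{1/d}\rceil$ and $C$ is large. By Hoeffding's inequality and the Borel-Cantelli lemma, eventually $a=1$ on at least a fraction $(1-p)/2$ of every box. Poincar\'e's inequality on each box then gives $\int v^2\le C\ell'^2\int|\nabla v|^2+C\int av^2$. Hence $E_L\ge C^{-1}\min(\ell'^{-2},\e)$, and \eqref{main-mult} yields the first claim.

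By interior regularity, a subsequence of the states on $\T_L$ converges locally uniformly to a synchronized state on $\R^d$ with $\omega=1$. It is stable by part 2. Its Cole-Hopf transform $w$, given by \eqref{schr} below, satisfies $|\nabla w|\le Cw$ everywhere, and $\Delta w\ge\frac12\e\beta_1w$ wherever $a=1$. Since $a=1$ on arbitrarily large cubes, the divergence theorem shows that $w$ cannot lie between two positive constants. Hence $\theta$ is unbounded.
\end{proof}

\begin{Remark}
The condition $q\ne0$ cannot be dropped. Take $\alpha=\beta=0$ in \eqref{cgl} and add the term $i\e a(x)A$, with $a$ random as above. Suppose that $A$ is a synchronized state. On a cube of side $\ell$ where $a\equiv a_0$, the function $B=e^{-i(1+\e a_0)t}A$ satisfies
\[
\partial_t\big(\tfrac12|\nabla B|^2+\tfrac14(1-|B|^2)^2\big)=-|B_t|^2+\operatorname{div}\operatorname{Re}(\overline{B_t}\nabla B).
\]
The density on the left is periodic in time, so the mean of $|B_t|^2$ over the cube and one period is $\cO(1/\ell)$. But $|B|\ge\frac12$, and $\arg B$ advances at the mean rate $\omega-1-\e a_0$. Letting $\ell\to\infty$ gives both $\omega=1$ and $\omega=1+\e$. So, almost surely, no synchronized state exists on $\R^d$ for any $\e>0$. This is a continuum version of the obstruction in \cite{SM}.
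\end{Remark}

\subsection{Difficulties and a framework}

There are two difficulties. The first is that the synchronized state is not close to $u_*(t)$, since a small forcing produces an unbounded phase. A related problem arises for source defects, where a localized perturbation produces a nonlocalized phase. Beck, Nguyen, Sandstede, and Zumbrun \cite{BNSZ1} resolved it by working in coordinates in which the nonlinearity involves only derivatives of the phase, and by building the quadratic term of the phase equation into the Ansatz through the Cole-Hopf transformation. We adopt this idea. We show that a corrected phase $\Theta$ of any synchronized state obeys
\[
\omega-1=\kappa\Delta\Theta+q|\nabla\Theta|^2+\e V+(\text{cubic terms}).
\]
Then $e^{q\Theta/\kappa}$ is a positive solution of a Schr\"odinger equation, and Harnack's inequality bounds $\nabla\Theta$ independently of $L$. This a priori bound, which comes entirely from the quadratic term, allows us to continue the state from $\e=0$ to $\e=\e_0$.

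The second difficulty is that the linearization about $\bar u$ has no uniform spectral gap, no translation invariance, and no maximum principle. In suitable coordinates, a high power $U$ of its period map is close to a heat kernel. The kernel of $U$ may still have negative tails, so this alone gives only $\|U^n\|\le(1+C\eta)^n$ with $\eta$ small. We construct a rational function $\chi$ such that $P=\chi(U)$ is exactly a Markov operator, and such that $|\chi|>1$ on the unit circle except at $1$. The Green's function is then a superposition of powers of $P$ with scalar coefficients, and the negative parts of these coefficients are summable. Subordination of discrete semigroups is a known tool \cite{Dun}, and the scalar estimates are of the type used for difference schemes \cite{Tho}.

For the nonlinear problem we shift the independent variable, as in \cite{BNSZ1,BNSZ2}, so that the nonlinearity is controlled by the local variance of the perturbation. The equation for the square of the perturbation bounds the space-time sum of this variance against the Green's function. This sum plays the role of the Carleson norm of Koch and Tataru \cite{KT}.

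After preliminaries in \S\ref{sec-prelim}, we construct $P$ in \S\ref{sec-markov} and the Green's function in \S\ref{sec-green}. The Ansatz and parts 1 and 3 of the theorem are in \S\ref{sec-ansatz}, and part 2 is proved in \S\ref{sec-stab}.

We know of no earlier proof of synchronization, uniform in the system size, for a reaction-diffusion system with extensive disorder. Our stability result is local. We do not prove that spatially homogeneous initial data, which are far from $\bar u$ when $L$ is large, converge to a synchronized state. Nor do we claim uniqueness on $\R^d$.

\bigskip
{\bf Notation.} Unless stated otherwise, the positive constants $C$ and $c$, and those implied by $\cO(\cdot)$, are independent of $\e$, $g$, $L$, and the synchronized state. We write $B_r(x)$ for a ball and $\|\cdot\|$ for the supremum norm or the associated operator norm.

\section{Preliminaries}\label{sec-prelim}

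\subsection{Parabolic and elliptic estimates}

All solutions considered below stay near the limit cycle. We may therefore modify $f$ far from it so that $f$ and its derivatives are bounded. We always take $\e\le\delta_0$. We use two standard facts about the system $v_t=D\Delta v+A(x,t)v+F$ with bounded $A$; see \cite{Eid,LSU}.
\begin{itemize}
\item[(P1)] On bounded time intervals, its fundamental solution is bounded by the Gaussian $C(t-s)^{-d/2}e^{-c|x-y|^2/(t-s)}$.
\item[(P2)] For $1<p<\infty$, the $L^p$ norms of $v_t$, $\nabla v$, and $\nabla^2v$ on a parabolic cylinder are bounded by those of $v$ and $F$ on a larger one. For large $p$, this bounds H\"older norms of $v$ and $\nabla v$.
\end{itemize}
Since \eqref{rd} is autonomous, it may be differentiated in $t$. Hence (P2) applies to time derivatives of solutions without any regularity of $g$ in $x$.

We also use the following consequence of Harnack's inequality and the interior gradient estimate \cite{GT}, applied on balls of radius $\lambda^{-1/2}$:
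\begin{equation}\label{harnack}
w>0\ \text{ and }\ |\Delta w|\le\lambda w\ \text{ on }\R^d\qquad\Longrightarrow\qquad|\nabla w|\le C\sqrt\lambda\,w .
\end{equation}

\subsection{The phase of a synchronized state}

Here and in \S\ref{sec-ansatz} we use the time variable $s=\omega t$, in which $\bar u$ is $2\pi$-periodic.

\begin{Lemma}\label{lem-phase}
If $\delta_0$ is small, each synchronized state can be written as
\begin{equation}\label{ansatz}
\bar u(x,s)=u_*(s+\theta(x))+W(x,s+\theta(x)),\qquad\av{Z\cdot W(x,\cdot)}=0,
\end{equation}
where $W=\cO(\delta_0)$ and $\theta\in C^1(\R^d)$ is unique modulo $2\pi$. Define
\[
e(x):=\sup_{y\in B_2(x),\,s}|\bar u(y,s)-u_*(s+\theta(x))|,\qquad
\mu(x):=|\omega-1|+\e\sup_{y\in B_2(x)}\|g(y,\cdot)\|_{C^3}.
\]
Then $e+\mu\le C\delta_0$, and almost everywhere
\begin{equation}\label{first-order}
|\nabla\theta|+|\Delta\theta|+|W|+|W_s|+|W_{ss}|+|\nabla W_s|\le C(e+\mu).
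\end{equation}
\end{Lemma}

\begin{proof}
The constraint in \eqref{ansatz} reads $H(x,\theta(x))=0$, where
\[
H(y,\vartheta)=\av{Z(\cdot+\vartheta)\cdot\bar u(y,\cdot)}-\av{Z\cdot u_*}.
\]
If $\bar u$ were equal to $u_*(\cdot+\vartheta_0)$, then $H$ would vanish at $\vartheta_0$, with $H_\vartheta=-1$ there. By \eqref{def-sync}, $H$ therefore has a unique zero near $\vartheta_0$, and $H_\vartheta=-1+\cO(\delta_0)$ at that zero. Since $2\pi$ is the minimal period of $u_*$, these local definitions agree modulo $2\pi$, and they lift to a function on $\R^d$.

Fix $x$. The function $v=\bar u-u_*(\cdot+\theta(x))$ solves
\[
\omega v_s-D\Delta v=f(u_*+v)-f(u_*)+\e g(\cdot,\bar u)-(\omega-1)u_*' ,
\]
where $u_*$ is evaluated at $s+\theta(x)$. Apply (P2) on shrinking balls to this equation and its first two $s$-derivatives. We find that $v$, $v_s$, $v_{ss}$, $\nabla v$, and $\nabla v_s$ are $\cO(e(x)+\mu(x))$ on $B_1(x)$. By the equation, so is $\Delta v$. Implicit differentiation of $H=0$ now bounds $\nabla\theta$ and $\Delta\theta$. The remaining bounds follow from $W(x,s)=\bar u(x,s-\theta(x))-u_*(s)$.
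\end{proof}

\section{Construction of the Markov operator}\label{sec-markov}

Fix a synchronized state $\bar u$ with period $T=2\pi/\omega$. Let $S$ be the solution operator, from time $0$ to time $T$, of the linearization of \eqref{rd} about $\bar u$. It fixes the function $\bar u_t(\cdot,0)$.

We first choose coordinates in which this function is constant and the kernel is nearly positive. Let $b_1(x),\dots,b_M(x)$ be the vertices of a regular simplex, with center $0$ and circumradius $1$, in the hyperplane $Z(\theta(x))^\perp$. We take them to be Borel functions of $\theta(x)$ modulo $2\pi$. Set
\[
\mathbf e_j(x):=\frac1M\,\bar u_t(x,0)+b_j(x).
\]
By Lemma~\ref{lem-phase}, $\bar u_t(x,0)=u_*'(\theta(x))+\cO(\delta_0)$. Hence the $\mathbf e_j(x)$ form a uniformly well-conditioned basis of $\R^M$.

Given $N\in\mathbb{N}$, let $\ell=\sqrt{2\pi N\kappa}$ and $X=\sqrt\omega\,x/\ell$. We identify the vector function $\sum_jz(X,j)\mathbf e_j(x)$ with the scalar function $z$ on
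\[
\cX:=\R^d\times\{1,\dots,M\}.
\]
We equip $\cX$ with the product of Lebesgue measure and the uniform probability measure. Let $U$ be the operator on bounded functions on $\cX$ that represents $S^N$. Since $\sum_j\mathbf e_j=\bar u_t(\cdot,0)$, we have $U1=1$.

We identify integral operators with their kernels, so that inequalities are pointwise and products are compositions. Define
\[
p_t:=(4\pi t)^{-d/2}e^{-|X-X'|^2/4t},\qquad k:=e^{-3|X-X'|}.
\]
Finally, let $c_0=2^{-d/2}$ and
\begin{equation}\label{def-chi}
\chi(\zeta):=(1-b)\chi_0(\zeta)+b\rho(\zeta),\qquad\chi_0(\zeta):=(1+c_0)\zeta^2-c_0\zeta,\qquad\rho(\zeta):=\frac{\zeta}{2-\zeta}.
\end{equation}
We fix $b\in(0,c_0/200]$ so small that, for some $c_1>0$,
\begin{equation}\label{chi-est}
|\chi(e^{s+i\xi})|\ge\chi(e^s)\,e^{c_1\xi^2}>0\qquad\text{for }|s|\le\tfrac14,\ |\xi|\le\pi .
\end{equation}
To see that this is possible, note that $\chi_0$ has this property because
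\[
|(1+c_0)e^{s+i\xi}-c_0|^2=((1+c_0)e^s-c_0)^2+2c_0(1+c_0)e^s(1-\cos\xi),
\]
and that $\log|\chi/\chi_0|$ is even in $\xi$ and of size $\cO(b)$ in $C^2$. We also record that $\chi(1)=1$ and that $\chi'(e^s)>0$ for $|s|\le\frac14$.

This section establishes the following two propositions.

\begin{Proposition}[Kernel bound]\label{prop-kernel}
For each $\eta>0$ there is an $N$ such that, if $\delta_0$ is sufficiently small, $|U-p_1|\le\eta k$.
\end{Proposition}

\begin{Proposition}[Positivity]\label{prop-markov}
If $\eta$ is sufficiently small, then $\|U\|\le e^{1/8}$, and the operators $R:=\rho(U)$ and $P:=\chi(U)$ satisfy $R1=P1=1$ and
\begin{equation}\label{markov}
|U|\le CR,\qquad k+Rk\le CP .
\end{equation}
In particular, $R$ and $P$ are Markov operators.
\end{Proposition}

After this section, $\eta$ and $N$ are fixed accordingly.

\subsection{Proof of Proposition~\ref{prop-kernel}}

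In the variables $\omega t$ and $\sqrt\omega\,x$, which we call $s$ and $x$ in this proof, the linearization is $v_s=D\Delta v+Av$. By Lemma~\ref{lem-phase},
\[
|A(y,s)-f'(u_*(s+\theta(x)))|\le C\delta_0(1+|x-y|).
\]
Let $K_\vartheta(x-y)$ be the kernel at time $2\pi N$ of the equation with coefficient $f'(u_*(s+\vartheta))$. Duhamel's formula and (P1) give
\begin{equation}\label{freeze}
|S^N(x,y)-K_{\theta(x)}(x-y)|\le C_N\delta_0e^{-|x-y|^2/C_N}.
\end{equation}
We claim that, uniformly in $\vartheta$,
\begin{equation}\label{clt}
\sup_Xe^{3|X|}\,\Big|\ell^dK_\vartheta(\ell X)-(4\pi)^{-d/2}e^{-|X|^2/4}\,u_*'(\vartheta)Z(\vartheta)^T\Big|\to0\qquad\text{as }N\to\infty .
\end{equation}

The Fourier transform of $\ell^dK_\vartheta(\ell\,\cdot)$ is the entire function $\Phi_\vartheta(\xi\cdot\xi/\ell^2)^N$, where $\Phi_\vartheta$ is the monodromy matrix based at the phase $\vartheta$. Shift the contour in the inversion formula to $\xi=\xi'+3iX/|X|$, with $\xi'\in\R^d$, and put $\sigma=\xi\cdot\xi/\ell^2$. The critical eigenvalue of $\Phi_\vartheta(\sigma)$ is $\exp(-2\pi\kappa\sigma+\cO(\sigma^2))$. Hence
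\[
\Phi_\vartheta(\sigma)^N\to e^{-\xi\cdot\xi}\,u_*'(\vartheta)Z(\vartheta)^T
\]
locally uniformly in $\xi$. To obtain \eqref{clt}, it suffices to show that $|\Phi_\vartheta(\sigma)^N|\le Ce^{-c|\xi'|^2}$ for large $N$. Let $r_1$ be small and $r_2$ large. For $|\xi'|\le r_1\ell$, the bound follows from the eigenvalue expansion, since the other eigenvalues contribute $\cO(e^{-cN})$. For $r_1\ell\le|\xi'|\le r_2\ell$, the number $\sigma$ lies within $\cO(1/\ell)$ of a compact subset of $(0,\infty)$, and Hypothesis~\ref{hyp} gives the bound $Ce^{-cN}$. For $|\xi'|\ge r_2\ell$, the positivity of $D+D^T$ gives $|\Phi_\vartheta(\sigma)|\le e^{-c|\xi'|^2/\ell^2}$. This proves \eqref{clt}.

Finally, $Z(\theta(x))\cdot\mathbf e_j(y)=1/M+\cO(\delta_0(1+|x-y|))$, and each coordinate of $u_*'(\theta(x))$ in the basis $\mathbf e_i(x)$ is $1+\cO(\delta_0)$. The proposition follows from \eqref{freeze} and \eqref{clt} by choosing first $N$ and then $\delta_0$. \qed

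\subsection{Proof of Proposition~\ref{prop-markov}}

Write $U=p_1+\mathcal E$, with $|\mathcal E|\le\eta k$. Then $|U|\le Ck$ and $\|U\|\le1+C\eta$. Thus $R$ and $P$ are well defined, and they fix $1$. Let $Y=\sum_{j\ge1}4^{-j}p_j$, so that $1+Y=(1-p_1/4)^{-1}$ and $\|Y\|=1/3$. By considering the single term with $j=\lfloor|X-X'|\rfloor+1$, we see that $k\le C\sum_{j\ge1}8^{-j}p_j$. Since $p_ip_j=p_{i+j}$, it follows that
\begin{equation}\label{Y}
k\le CY,\qquad Yk\le CY .
\end{equation}
Now factor
\[
1-U/2=(1-p_1/4)(1-B),\qquad B:=Y+\tfrac12(1+Y)\mathcal E .
\]
By \eqref{Y}, we have $\frac12Y\le B\le2Y$ for small $\eta$. So $\Sigma:=\sum_{j\ge1}B^j$ converges, and
\[
R=(1-U/2)^{-1}-1=Y+\Sigma+\Sigma Y .
\]
Since $\Sigma B\le\Sigma$, this gives $Y\le R$ and $\Sigma\le R\le5\Sigma$. Consequently $k\le CR$ and $Rk\le C\Sigma B\le CR$.

It remains to compare $R$ and $P$. Since $c_0p_1\le p_2$, the kernel $\chi_0(p_1)=(1+c_0)p_2-c_0p_1$ is positive. By \eqref{Y},
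\[
|\chi_0(U)-\chi_0(p_1)|\le C\eta(k+k^2)\le C\eta Y\le C\eta R .
\]
Hence $P\ge(b-C\eta)R\ge\frac b2R$ for small $\eta$, and \eqref{markov} follows. \qed

\section{Temporal Green's function}\label{sec-green}

We now solve the recursion $z_{n+1}=Uz_n+\cN_n$ in terms of $P$. For $0<s<\frac14$, let $\mathcal Y_s$ be the space of sequences $(y_n)_{n\in\mathbb{Z}}$ of bounded functions on $\cX$ with $\sup_ne^{-sn}\|y_n\|<\infty$. Let $(\tau y)_n=y_{n+1}$ be the time shift. For $j\ge1$, define real numbers $\gamma_j(l)$ by the Laurent expansion
\[
\chi(\zeta)^{-j}=\sum_{l\in\mathbb{Z}}\gamma_j(l)\zeta^{-l},\qquad e^{-1/4}\le|\zeta|\le e^{1/4}.
\]
Note that $\sum_l\gamma_j(l)=1$. The next lemma is proved in Appendix~\ref{app}.

\begin{Lemma}\label{lem-conv}
For $|s|\le\frac14$ we have $|\gamma_j(l)|\le Cj^{-1/2}e^{sl}\chi(e^s)^{-j}$. In addition,
\[
\sup_l\sum_{j\ge1}|\gamma_j(l)|<\infty,\qquad\sum_{j\ge1}\sum_l\big(|\gamma_j(l)|-\gamma_j(l)\big)<\infty .
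\]
\end{Lemma}

The Green's operator and its positive majorant are defined by
\[
(\cG y)_n:=\sum_{j\ge1}\sum_l\gamma_j(l)P^{j-1}y_{n-l},\qquad
(\cG_+y)_n:=\sum_{j\ge1}\sum_l|\gamma_j(l)|P^{j-1}y_{n-l}.
\]
Both commute with $\tau$.

\begin{Proposition}\label{prop-green}
For $0<s<\frac14$, the operators $\cG$ and $\cG_+$ are bounded on $\mathcal Y_s$, and $\cG=(\chi(\tau)-P)^{-1}$. With $C$ independent of $s$,
\begin{equation}\label{green-est}
\sup_n\|(\cG_+y)_n\|\le C\sum_n\|y_n\|,\qquad\sup_n\|(\cG_+y-\cG y)_n\|\le C\sup_n\|y_n\| .
\end{equation}
If $z\in\mathcal Y_s$ and $\cN=(\tau-U)z$, then $\tilde\cN:=(\chi(\tau)-P)z$ satisfies
\begin{equation}\label{duhamel}
z=\cG\tilde\cN,\qquad|\tilde\cN_n|\le C\sum_{i\ge0}2^{-i}(1+R)|\cN_{n+i}| .
\end{equation}
\end{Proposition}

\begin{proof}
Apply the first bound of Lemma~\ref{lem-conv} with the exponent $s/2$ for $l\ge0$, and with the exponent $1/4$ for $l<0$. This gives $\sum_l|\gamma_j(l)|e^{-sl}\le C_s\chi(e^{s/2})^{-j}$. Since $\chi(e^{s/2})>1=\|P\|$, both series converge in operator norm, and $\cG=\sum_{j\ge1}\chi(\tau)^{-j}P^{j-1}$ is the Neumann series of the stated inverse. The other two bounds of the lemma give \eqref{green-est}. Finally, $\tau$ commutes with $U$, and \eqref{def-chi} yields
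\[
\chi(\tau)-\chi(U)=\Big[(1-b)\big((1+c_0)(\tau+U)-c_0\big)+\frac b2(1-\tau/2)^{-1}(1+R)\Big](\tau-U).
\]
Together with $|U|\le CR$, this proves \eqref{duhamel}.
\end{proof}

\begin{Corollary}\label{cor-lin}
We have $\sup_{n\ge0}\|U^n\|\le C$. On $\T_L$, the Floquet multiplier $1$ of $\bar u$ is algebraically simple, and all other multipliers lie in the open unit disk.
\end{Corollary}

\begin{proof}
The sequence given by $z_n=U^{n-1}z_1$ for $n\ge1$ and $z_n=0$ for $n\le0$ lies in $\mathcal Y_{1/8}$. Its only nonzero source term is $\cN_0=z_1$. Hence $\sum_n\|\tilde\cN_n\|\le C\|z_1\|$, and \eqref{green-est} gives the first claim.

Now restrict to periodic functions, on which $S$ is compact. Suppose that $Uz=\zeta z$, with $z\ne0$ and $|\zeta|\ge1$. The first claim gives $|\zeta|=1$. Since $Pz=\chi(\zeta)z$, we have $|\chi(\zeta)|\le1$, and so $\zeta=1$ by \eqref{chi-est}. Thus $Pz=z$. The periodized kernel of $P$ has a positive lower bound by \eqref{markov}, so $z$ is constant. Power boundedness excludes a Jordan block. The spectral subspace of $S^N$ belonging to $|\zeta|\ge1$ is therefore spanned by $\bar u_t(\cdot,0)$, and the same is true for $S$.
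\end{proof}

\section{Cole-Hopf Ansatz}\label{sec-ansatz}

In this section we derive the phase equation and use it to construct the synchronized states. For a function $F$ of $x$, or of $(x,s)$, set
\[
\cM F(x):=\sup_{y,s}e^{-\nu|x-y|}|F(y,s)|,
\]
where $\nu>0$ is the constant from Lemma~\ref{lem-slave} below. Note that $\cM\cM F=\cM F$.

\begin{Proposition}\label{prop-phase}
Let $\bar u$ be a synchronized state and $\delta_0$ be small. In the notation of Lemma~\ref{lem-phase}, let $m:=\cM(e^2+\mu)$ and $\Theta:=\theta+\kappa^{-1}\av{Z\cdot DW}$. Then
\begin{equation}\label{phase-eq}
\omega-1=\kappa\Delta\Theta+q|\nabla\Theta|^2+\e V+r,\qquad|r|\le Cm^{3/2}.
\end{equation}
Moreover, $|W|+|\nabla\theta|^2\le Cm$, and
\begin{align}
m(x)&\le C\int_{\R^d}e^{-\nu|x-y|}|\nabla\Theta(y)|^2\,dy+C\cM\mu(x),\label{m-local}\\
\|m\|&\le C(|\omega-1|+\e).\label{m-global}
\end{align}
\end{Proposition}

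The Cole-Hopf transformation turns \eqref{phase-eq} into
\begin{equation}\label{schr}
\Delta w+\frac{q}{\kappa^2}(\e V+r)\,w=\frac{q}{\kappa^2}(\omega-1)\,w,\qquad w:=e^{q\Theta/\kappa}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop-phase}}

Let $\mathcal L_0=\partial_s-D\Delta-f'(u_*)$, acting on functions that are $2\pi$-periodic in $s$. The following lemma shows that $W$ is controlled by the forcing, even though $\theta$ is not.

\begin{Lemma}\label{lem-slave}
There are $\nu,C>0$ with the following property. Suppose that $\mathcal L_0(W+\theta(x)u_*')=F$ on $\R^d$, where $W$ and $F$ are bounded and $\av{Z\cdot W}=0$. Then $|W|+|\nabla W|\le C\cM F$.
\end{Lemma}

\begin{proof}
Averaging the equation against $Z$ gives
\begin{equation}\label{project}
-\Delta\big(\kappa\theta+\av{Z\cdot DW}\big)=\av{Z\cdot F}.
\end{equation}
On any ball $B_2(x)$ there is therefore a harmonic function $\theta_0$ with $|\theta-\theta_0|\le C\sup_{B_2(x)}(|W|+|F|)$. Since $\mathcal L_0(\theta_0u_*')=0$, we may apply (P2) to $y=W+(\theta-\theta_0)u_*'$. Since $W=y-\av{Z\cdot y}u_*'$, H\"older norms of $W$ and $\nabla W$ on $B_1(x)$ are bounded by $C\sup_{B_2(x)}(|W|+|F|)$. It thus suffices to prove that $\cM W\le C\cM F$.

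Suppose that this fails for $\nu=1/j$ and $C=j$, for every $j$. Translate to a point where the supremum defining $\cM W$ is attained up to a factor $2$, and normalize. We obtain solutions with
\[
\sup_s|W_j(0,s)|\ge1,\qquad|W_j(y,s)|\le2e^{|y|/j},\qquad|F_j(y,s)|\le2j^{-1}e^{|y|/j}.
\]
A subsequence of $W_j$ converges locally uniformly to a bounded $W\ne0$ with $\av{Z\cdot W}=0$. By \eqref{project}, $\Delta\theta_j$ converges in distributions to $\phi:=-\kappa^{-1}\Delta\av{Z\cdot DW}$, and $\mathcal L_0W=Du_*'\phi$. After mollifying in $x$, we may assume that all $x$-derivatives of $W$ are bounded.

The function $y=\Delta W+\phi u_*'$ is then a bounded periodic solution of $\mathcal L_0y=0$. The matrix $1-\Phi(|\xi|^2)$ is invertible for $\xi\ne0$, so the Fourier transform of $y$ in $x$ is supported at the origin. Being bounded, $y$ is independent of $x$, and so it is a constant multiple of $u_*'$. Since $\av{Z\cdot\Delta W}=0$, it follows that $\Delta W=0$. Thus $W$ is independent of $x$ and $\phi=0$. Now $\mathcal L_0W=0$ shows that $W$ is a multiple of $u_*'$. The constraint forces $W=0$, a contradiction.
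\end{proof}

Insert \eqref{ansatz} into \eqref{rd} and write $\tilde u=u_*+W$. We obtain $\mathcal L_0(W+\theta u_*')=F$, with
\begin{align*}
F={}&-(\omega-1)\tilde u_s+D\big(2\nabla\theta\cdot\nabla W_s+|\nabla\theta|^2\tilde u_{ss}+\Delta\theta\,W_s\big)\\
&+f(\tilde u)-f(u_*)-f'(u_*)W+\e g(x,\tilde u).
\end{align*}
By \eqref{first-order}, $|F|\le C(e^2+\mu)$. Lemma~\ref{lem-slave} and \eqref{first-order} then give
\begin{equation}\label{orders}
|W|+|\nabla W|\le Cm,\qquad|\nabla\theta|+|\Delta\theta|\le Cm^{1/2},
\end{equation}
where we used $m\le C\delta_0$. In the average $\av{Z\cdot F}$ we integrate by parts in $s$ to remove all $s$-derivatives from $W$. By \eqref{orders},
\[
\av{Z\cdot F}=-(\omega-1)+q|\nabla\theta|^2+\e V+\cO(m^{3/2}).
\]
Since $\nabla\Theta=\nabla\theta+\cO(m)$, equation \eqref{project} becomes \eqref{phase-eq}.

In particular, $|\Delta\Theta|\le Cm$. The interior estimate for Poisson's equation and \eqref{orders} therefore yield
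\[
e(x)\le C\operatorname*{osc}_{B_2(x)}\Theta+Cm(x)\le C\|\nabla\Theta\|_{L^2(B_3(x))}+Cm(x).
\]
Square this inequality, add $\mu$, and apply $\cM$. The term $C\cM(m^2)\le C\delta_0m$ can be absorbed on the left, which proves \eqref{m-local}.

Finally, we apply \eqref{harnack} to \eqref{schr}. Since $q\ne0$, we obtain
\[
|\nabla\Theta|^2\le C\big(|\omega-1|+\e+\|m\|^{3/2}\big).
\]
Inserting this into \eqref{m-local} and absorbing $C\|m\|^{3/2}$ gives \eqref{m-global}. \qed

\subsection{Existence of synchronized states}

We now prove part 1 of Theorem~\ref{theo-main}.

\paragraph{The torus.} Consider a synchronized state on $\T_L$ with periodic phase. Then $w$ is positive and periodic, so \eqref{schr} identifies $q(\omega-1)/\kappa^2$ as the top eigenvalue of $\Delta+q(\e V+r)/\kappa^2$. Comparing with \eqref{def-Lambda}, we find
\[
|\omega-1-\Lambda|\le\|r\|\le C(|\omega-1|+\e)^{3/2}.
\]
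Since $|\Lambda|\le C\e$ and $\delta_0$ is small, it follows that $|\omega-1|\le C\e$. We now fix $\delta_0$. By \eqref{m-global}, $m\le C\e$. Thus every such state satisfies \eqref{main-est}, as well as $e\le C\e^{1/2}$. For $\e\le\e_0$, with $\e_0$ small and independent of $L$, it therefore satisfies the defining inequalities of a synchronized state with $\delta_0/2$ in place of $\delta_0$.

Let $\mathcal S$ be the set of pairs $(\e,\bar u)$, where $0\le\e\le\e_0$ and $\bar u$ is such a state, taken modulo time shifts. By (P2), $\mathcal S$ is compact. By Corollary~\ref{cor-lin} and the implicit function theorem, applied to a Poincar\'e map on $C(\T_L)$, each of these periodic orbits has a locally unique continuation in $\e$. The continued orbits belong to $\mathcal S$ because of the margin $\delta_0/2$, and because the winding numbers of the phase are locally constant. The projection $\mathcal S\to[0,\e_0]$ is thus a local homeomorphism of a compact space, and the number of points in its fibers is constant. At $\e=0$ we have $m=0$, so the fiber consists of $u_*$ alone. This proves existence and uniqueness on $\T_L$.

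\paragraph{The whole space.} Let $Q_n=[-n,n]^d$. On the torus $[-4n,4n)^d$, define $g_n=g$ on $Q_n$ and $g_n=-\|V\|\operatorname{sgn}(q)f$ elsewhere. These functions satisfy \eqref{g} up to a fixed factor, which only affects $\e_0$ and $C_0$. Let $\lambda$ and $\lambda_n$ be the suprema of the spectra in \eqref{def-Lambda}, for $g$ on $\R^d$ and for $g_n$ on the torus.

Compactly supported test functions show that $\liminf\lambda_n\ge\lambda$. Since $\av{Z\cdot f(u_*)}=1$, the potential for $g_n$ outside $Q_n$ is a constant that does not exceed the infimum of the potential for $g$. In particular it does not exceed $\lambda$. Choose a partition $\phi_1^2+\phi_2^2=1$ on the torus with $\phi_1=1$ on $Q_n$, $\operatorname{supp}\phi_1\subset Q_{2n}$, and $|\nabla\phi_i|\le C/n$. The localization identity
\[
|\nabla v|^2=\sum_i|\nabla(\phi_iv)|^2-v^2\sum_i|\nabla\phi_i|^2
\]
gives $\lambda_n\le\lambda+Cn^{-2}$. Hence $\lambda_n\to\lambda$.

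By (P2), a subsequence of the states on these tori converges locally uniformly to a synchronized state of \eqref{rd} on $\R^d$. Its frequency satisfies $|\omega-1-\Lambda|\le C\e^{3/2}$. Proposition~\ref{prop-phase} gives the other two bounds in \eqref{main-est}. \qed

\subsection{Refined estimate for the frequency}

We next prove part 3 of Theorem~\ref{theo-main}. All integrals in this subsection are over $\T_L$. With $\beta_1=-q\av{Z\cdot f_1(u_*)}/\kappa^2>0$, equation \eqref{schr} reads
\begin{equation}\label{schr2}
-\Delta w+\e\beta_1aw=(E+\tilde r)w,\qquad E:=\frac{q(1-\omega)}{\kappa^2},\qquad\tilde r:=\frac{qr}{\kappa^2}.
\end{equation}
Let $Q(v)=\int(|\nabla v|^2+\e\beta_1av^2)$. The minimum of $Q$ subject to $\int v^2=1$ is $E_L=-q\Lambda/\kappa^2\in[0,\e\beta_1]$. Let $\varphi>0$ be the minimizer, and rescale $w$ so that $\int w^2=1$.

Since $a$ is constant on unit cubes, its supremum on $B_2(x)$ is bounded by its integral over $B_{2+\sqrt d}(x)$. Also $|r|\le C\e^{1/2}m$. By \eqref{m-local}, $|\tilde r|$ is therefore bounded by $C\e^{1/2}$ times the convolution of $e^{-\nu|x|}$ with $|\nabla\log w|^2+\e a+|E|$. By \eqref{harnack}, both $\log w$ and $\log\varphi$ have Lipschitz constant at most $C\e^{1/2}\le\nu/4$. Fubini's theorem then gives
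\begin{equation}\label{r-weighted}
\int|\tilde r|v^2\le C\e^{1/2}\int\big(|\nabla\log w|^2+\e a+|E|\big)v^2\qquad\text{for }v=w\text{ and }v=\varphi .
\end{equation}
Testing \eqref{schr2} with $w$, we find $(1-C\e^{1/2})Q(w)\le E+C\e^{1/2}|E|$. Hence $E\ge0$ and $E\ge(1-C\e^{1/2})E_L$. Testing with $\varphi^2/w$ and using Picone's identity, we find
\[
E=E_L-I-\int\tilde r\varphi^2,\qquad I:=\int\varphi^2|\nabla\log(w/\varphi)|^2 .
\]
By \eqref{r-weighted}, $\int|\tilde r|\varphi^2\le C\e^{1/2}(I+E_L+E)$. Hence $E\le(1+C\e^{1/2})E_L$. These two bounds prove \eqref{main-mult}. \qed

\section{Stability analysis}\label{sec-stab}

It remains to prove part 2 of Theorem~\ref{theo-main}. We fix a synchronized state $\bar u$ and use the notation of \S\ref{sec-markov} and \S\ref{sec-green}. For a real bounded function $z$ on $\cX$, define its local variance by the pointwise infimum
\[
\Gamma(z):=\inf_{\sigma\in\R}k\big[(z-\sigma)^2\big].
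\]
The infimum is attained at a weighted mean of $z$, and hence at some $|\sigma|\le\|z\|$.

\subsection{Nonlinear perturbation equations}

Let $u$ solve \eqref{rd}, let $t_n=nNT$, and for $|\sigma|\le1$ put
\[
v^\sigma(x,t):=u(x,t-\sigma)-\bar u(x,t).
\]
We measure the perturbation on a curved time slice. For $n\ge1$, let $\psi_n(x)$ be the small solution of
\begin{equation}\label{slice}
Z(\theta(x))\cdot\big[u(x,t_n-\psi_n(x))-\bar u(x,0)\big]=0,
\end{equation}
and set
\[
z_n(x):=\psi_n(x)\,\bar u_t(x,0)+u(x,t_n-\psi_n(x))-\bar u(x,0).
\]
As before, we identify $z_n$ with a scalar function on $\cX$. An exact time shift $u=\bar u(\cdot,\cdot+\sigma)$ corresponds to $z_n\equiv\sigma$.

\begin{Lemma}\label{lem-nonlin}
There are $\alpha_1,C_1>0$ with the following property. If $\|v^0(\cdot,t_j)\|\le\alpha_1$ for $0\le j\le n$, then $z_1,\dots,z_{n+1}$ are well defined, and
\[
C_1^{-1}\|z_j\|\le\|v^0(\cdot,t_j)\|\le C_1\|z_j\|\qquad(1\le j\le n+1).
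\]
Furthermore,
\begin{equation}\label{nonlin}
|z_{j+1}-Uz_j|\le C_1\Gamma(z_{j-1})\qquad(2\le j\le n).
\end{equation}
\end{Lemma}

\begin{proof}
Let $K$ denote convolution with a Gaussian $Ce^{-c|x|^2}$, whose constants may change from line to line. The function $v^\sigma$ solves a linear system with bounded coefficients. Thus (P1), and (P2) applied to that system and its time derivative, give
\begin{equation}\label{v1}
|v^\sigma(t)|+|v^\sigma_t(t)|\le K|v^\sigma(t_{j-1})|\qquad\text{for }t_{j-1}+1\le t\le t_{j+1}+2 .
\end{equation}
For $j=1$ we use this only with $\sigma=0$. The function $v^\sigma$ also solves the linearization about $\bar u$ up to an error $\cO(|v^\sigma|^2)$. By Duhamel's formula, \eqref{v1}, and the Cauchy-Schwarz inequality,
\begin{equation}\label{v2}
|v^\sigma(t_{j+1})-S^Nv^\sigma(t_j)|\le K|v^\sigma(t_{j-1})|^2 .
\end{equation}

Let $1\le j\le n+1$. By \eqref{v1}, both $v^0$ and $v^0_t$ are $\cO(\alpha_1)$ for $|t-t_j|\le2$. Since $Z(\theta(x))\cdot\bar u_t(x,0)$ is close to $1$, equation \eqref{slice} has a unique small solution, and $\psi_j=\cO(\alpha_1)$. For $\sigma=\cO(\alpha_1)$ and $\varsigma=\psi_j(x)-\sigma$, we have
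\[
u(x,t_j-\psi_j(x))=\bar u(x,-\varsigma)+v^\sigma(x,t_j-\varsigma).
\]
Since $v^\sigma_t=\cO(\alpha_1)$ for $|t-t_j|\le1$, equation \eqref{slice} gives $|\varsigma|\le C|v^\sigma(x,t_j)|$. A Taylor expansion in $\varsigma$ then shows that, pointwise in $x$,
\begin{equation}\label{v3}
|z_j-\sigma\bar u_t(\cdot,0)-v^\sigma(t_j)|\le C|v^\sigma(t_j)|\sup_{|t-t_j|\le1}\big(|v^\sigma(t)|+|v_t^\sigma(t)|\big).
\end{equation}
The supremum is $\cO(\alpha_1)$, so $|v^\sigma(t_j)|$ and $|z_j-\sigma\bar u_t(\cdot,0)|$ are pointwise comparable. For $\sigma=0$ this is the first claim.

Now let $2\le j\le n$. We use \eqref{v3} at the times $t_j$ and $t_{j+1}$, together with \eqref{v1}, \eqref{v2}, and the fact that $S^N$ fixes $\bar u_t(\cdot,0)$. This gives
\[
|z_{j+1}-S^Nz_j|\le K|v^\sigma(t_{j-1})|^2\le K|z_{j-1}-\sigma\bar u_t(\cdot,0)|^2 .
\]
The Gaussian is bounded by $Ck$. The left side does not depend on $\sigma$, so at each point we may choose the value of $\sigma$ that attains $\Gamma(z_{j-1})$. This proves \eqref{nonlin}.
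\end{proof}

\subsection{Estimates for the variance}

For a real sequence $z=(z_n)$, define
\[
\cV_n:=P(z_n^2)-(Pz_n)^2\ge0,\qquad\cJ_n:=(z_{n+2}-z_{n+1})^2 .
\]
The following proposition closes the nonlinear iteration.

\begin{Proposition}\label{prop-key}
There are $h_0,C_2>0$ with the following property. Suppose that $z_n=0$ for $n\le0$, that \eqref{nonlin} holds for all $j\ge2$, and that $h:=\sup_n\|z_n\|\le h_0$. Then, with $\alpha:=\|z_1\|+\|z_2\|$,
\begin{equation}\label{key}
h\le C_2(\alpha+h^2),\qquad\sup_n\|(\cG_+\cV)_n\|\le C_2h^2 .
\end{equation}
\end{Proposition}

\begin{proof}
The sequences $z$, $z^2$, $\cV$, and $\cJ$ are bounded and vanish for $n\le-2$. They therefore belong to $\mathcal Y_s$ for all $0<s<\frac14$. With $n_+=\max(n,0)$, the quantity
\[
\cD_s:=\sup_ne^{-sn_+}\|(\cG_+(\cV+\cJ))_n\|
\]
is thus finite. We bound it uniformly in $s$. Since $\cG_+$ commutes with $\tau$, shifting $\cV$ or $\cJ$ forward by $i\ge0$ steps costs at most a factor $e^{si}\le(3/2)^i$ in this norm. A backward shift costs nothing.

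\emph{The source term.} By \eqref{markov}, for each constant $\sigma$,
\[
(1+R)\Gamma(z_n)\le(k+Rk)\big[(z_n-\sigma)^2\big]\le CP\big[(z_n-\sigma)^2\big].
\]
Minimizing over $\sigma$ at each point gives $(1+R)\Gamma(z_n)\le C\cV_n$. The sources $\cN_0$ and $\cN_1$ are $\cO(\alpha)$, and $\cN_n=0$ for $n<0$. Hence \eqref{duhamel} and \eqref{nonlin} yield
\[
|\tilde\cN_n|\le C\alpha\,2^n\mathbf 1_{\{n\le1\}}+C\sum_{i\ge0}2^{-i}\cV_{n+i-1}.
\]
By the first bound in \eqref{green-est}, it follows that
\begin{equation}\label{source}
|z_n|\le(\cG_+|\tilde\cN|)_n\le C\big(\alpha+e^{sn_+}\cD_s\big).
\end{equation}

\emph{The equation for $z^2$.} Write $\chi(\zeta)=\sum_{i\ge1}\chi_i\zeta^i$. Since $\sum_i\chi_i=1$, the sequence $\mathcal F:=(\chi(\tau)-P)(z^2)$ satisfies the identity
\begin{equation}\label{square}
\mathcal F_n=\sum_{i<j}\chi_i\chi_j(z_{n+j}-z_{n+i})^2-\cV_n+\tilde\cN_n\,\big(\chi(\tau)z+Pz\big)_n .
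\end{equation}
From \eqref{def-chi} and $b\le c_0/200$, we have
\[
\chi_1\le-\frac{c_0}2,\qquad\chi_2\ge1,\qquad\chi_j=b\,2^{-j}\ \ (j\ge3),\qquad\sum_{i\ge2}\chi_i\le2 .
\]
The terms of \eqref{square} with $i=1$ are therefore nonpositive, and the term with $(i,j)=(1,2)$ is at most $-\frac{c_0}2\cJ_n$. For $2\le i<j$, we use $(z_{n+j}-z_{n+i})^2\le j\sum_{l=1}^{j-2}\cJ_{n+l}$. This gives
\begin{equation}\label{square2}
\frac{c_0}2(\cV_n+\cJ_n)\le-\mathcal F_n+2b\sum_{j\ge3}j2^{-j}\sum_{l=1}^{j-2}\cJ_{n+l}+Ch|\tilde\cN_n| .
\end{equation}

\emph{Conclusion.} We apply the positive operator $\cG_+$ to \eqref{square2}. Since $\cG\mathcal F=z^2$ and $|\mathcal F|\le Ch^2$, the second bound in \eqref{green-est} gives $|\cG_+\mathcal F|\le Ch^2$. Also,
\[
2\sum_{j\ge3}j2^{-j}\sum_{l=1}^{j-2}(3/2)^l\le\frac83\sum_{j\ge1}j(3/4)^j=32 .
\]
Using \eqref{source} and $\alpha\le2h$, we arrive at
\[
\frac{c_0}2\,\cD_s\le Ch^2+32b\,\cD_s+Ch\,\cD_s .
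\]
Since $32b\le c_0/4$, we conclude that $\cD_s\le Ch^2$ if $h_0$ is small. Letting $s\to0$ here and in \eqref{source} proves \eqref{key}.
\end{proof}

\subsection{Proof of nonlinear stability}

Let $\alpha_*=\|v^0(\cdot,0)\|\le\alpha_0$. By (P1) and Lemma~\ref{lem-nonlin}, the functions $z_1$ and $z_2$ are defined and are $\cO(\alpha_*)$. Whenever $z_1,\dots,z_n$ are defined, extend them by $0$ for $j\le0$ and by $U^{j-n}z_n$ for $j>n$. Let $h(n)$ be the supremum norm of the extended sequence. It is finite by Corollary~\ref{cor-lin}. Choose $C_3$ so large that
\[
h(2)\le C_3\alpha_*,\qquad C_2(\|z_1\|+\|z_2\|)\le\tfrac12C_3\alpha_* .
\]

We claim that $h(n)\le C_3\alpha_*$ for all $n\ge2$, if $\alpha_0$ is small. Assume this for some $n$. By Lemma~\ref{lem-nonlin}, $\|v^0(\cdot,t_j)\|\le\alpha_1$ for $j\le n$, so $z_{n+1}$ is defined and \eqref{nonlin} holds for $2\le j\le n$. Corollary~\ref{cor-lin} gives
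\[
h(n+1)\le h(n)+C\|z_{n+1}-Uz_n\|\le h(n)+Ch(n)^2\le2C_3\alpha_* .
\]
The sequence extended from $z_{n+1}$ satisfies \eqref{nonlin} for all $j\ge2$, since the left side vanishes for $j>n$. Proposition~\ref{prop-key} thus improves the bound to
\[
h(n+1)\le\tfrac12C_3\alpha_*+4C_2C_3^2\alpha_*^2\le C_3\alpha_* .
\]
This proves the claim. Hence $\|v^0(\cdot,t_n)\|\le C\alpha_*$ for all $n$, and (P1) gives \eqref{main-stab} at intermediate times.

Finally, consider the torus. Let $d_n$ be the distance from $z_n$ to the constants in $L^2$ of one period cell. The periodized kernel of $P$ is bounded below, so $\cV_n\ge c_Ld_n^2$ at every point, with $c_L>0$. Recall that $\sum_l|\gamma_j(l)|\ge1$ for each $j$. If $\liminf d_n>0$, Fatou's lemma would therefore give $(\cG_+\cV)_n\to\infty$. This contradicts \eqref{key}, which now applies to the full sequence $z$. Hence $d_n\to0$ along a subsequence.

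By \eqref{v3} and \eqref{v1}, there are then small constants $\sigma_n$ with $\|v^{\sigma_n}(\cdot,t_{n+1})\|\to0$ along this subsequence. Thus $u$ enters every neighborhood of the orbit of $\bar u$. A periodic orbit with a simple multiplier $1$, and with all other multipliers in the open unit disk, attracts a neighborhood exponentially and with asymptotic phase \cite[Theorem 8.2.3]{Hen}. In view of Corollary~\ref{cor-lin}, this completes the proof of Theorem~\ref{theo-main}. \qed

\appendix

\section{Convolution estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem-conv}]
For $|s|\le\frac14$, Cauchy's formula gives
\begin{equation}\label{cauchy}
\gamma_j(l)=\frac1{2\pi}\int_{-\pi}^\pi e^{l(s+i\xi)}\chi(e^{s+i\xi})^{-j}\,d\xi .
\end{equation}
The first bound of the lemma follows at once from \eqref{chi-est}.

Put $\phi(s)=\log\chi(e^s)$. Then $\phi(0)=0$ and $\mathrm v:=\phi'(0)>0$. Expanding \eqref{chi-est} at $\xi=0$ shows that $\phi''\le-2c_1$. Choosing $s=\pm\frac14j^{-1/2}$ in the first bound, we obtain
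\begin{equation}\label{gauss}
|\gamma_j(l)|\le Cj^{-1/2}\exp\Big(-\frac{|l-\mathrm vj|}{4\sqrt j}\Big).
\end{equation}
Fix $l$ and sum over $j$. The terms with $|l-\mathrm vj|\ge\mathrm vj/2$ are bounded by $Ce^{-\mathrm v\sqrt j/8}$. For the other terms, $l$ is positive and comparable to $j$, and their sum is at most
\[
Cl^{-1/2}\sum_je^{-c|l-\mathrm vj|/\sqrt l}\le C .
\]
This proves the second bound.

For the third, note that the range of $\phi'$ on $[-\frac14,\frac14]$ contains an interval $[\mathrm v-c_2,\mathrm v+c_2]$ with $c_2>0$. If $|l-\mathrm vj|\le c_2j$, we may therefore choose $s$ to be the saddle point, defined by $j\phi'(s)=l$. Then \eqref{cauchy} becomes
\[
\sqrt j\,e^{j\phi(s)-sl}\,\gamma_j(l)=\frac1{2\pi}\int_{|\xi|\le\pi\sqrt j}e^{i\sqrt j\,\phi'(s)\xi}\Big(\frac{\chi(e^s)}{\chi(e^{s+i\xi/\sqrt j})}\Big)^j\,d\xi .
\]
By \eqref{chi-est}, the integrand is bounded by $e^{-c_1\xi^2}$. As $j\to\infty$, it converges to $e^{\phi''(s)\xi^2/2}$, uniformly in $s$ and locally uniformly in $\xi$. Hence there is a $j_0$ such that $\gamma_j(l)>0$ whenever $j\ge j_0$ and $|l-\mathrm vj|\le c_2j$. By \eqref{gauss}, the sum of $|\gamma_j(l)|$ over all other pairs $(j,l)$ is at most $Cj_0+C\sum_je^{-c\sqrt j}$, which is finite.
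\end{proof}

\end{document}
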